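\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Sres}{\operatorname{Sres}}
\newcommand{\PSres}{\operatorname{PSres}}
\newcommand{\chara}{\operatorname{char}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\def\K{{\mathbb K}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cP{{\mathcal P}}

\begin{document}

\begin{frontmatter}
\title{Subresultants in multiple roots: Bernstein expansions in the general case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We expand the order-$d$ subresultant of two arbitrary polynomials $\prod_i(x-\alpha_i)$ and $\prod_k(x-\beta_k)$ in a Bernstein-type family attached to their roots. The coefficients are sums of products of differences $\alpha_i-\beta_k$, indexed by plane partitions, without signs or denominators. They factor completely when the roots lie on arithmetic, geometric, quadratic or $q$-quadratic grids with a common step. We also compute subresultants in linear arithmetic complexity, in zero or large characteristic, whenever the number of distinct roots is bounded. These results extend those known for $(x-\alpha)^m$ and $(x-\beta)^n$.
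\end{abstract}
\end{frontmatter}

\section{Introduction}

Consider two monic polynomials over a field $\K$,
\[
f=(x-\alpha_1)\cdots(x-\alpha_m),\qquad g=(x-\beta_1)\cdots(x-\beta_n),
\]
whose roots are listed in any order and may be repeated. For $0\le d<\min\{m,n\}$, form the square matrix of size $m+n-2d$ with one row for each of
\[
x^{n-d-1}f,\ \dots,\ xf,\ f,\ x^{m-d-1}g,\ \dots,\ xg,\ g,
\]
where the row of $h$ lists the coefficients of $x^{m+n-d-1},\dots,x^{d+1}$ in $h$, followed by $h$ itself. Its determinant is the \emph{order-$d$ subresultant} $\Sres_d(f,g)$. It has degree at most $d$, and its coefficient of $x^d$ is the \emph{principal subresultant} $\PSres_d(f,g)$. Any pair of non-constant polynomials takes the above form after rescaling and extending $\K$.

For $d=0$, Poisson's formula $\Sres_0(f,g)=\prod_{i,k}(\alpha_i-\beta_k)$ holds for all multiplicities. Sylvester's expressions in roots for $d>0$ \cite{Syl53} have denominators that vanish at multiple roots. The orders $1$ and $\min\{m,n\}-1$ were treated for multiple roots in \cite{DKS13}. Bostan, D'Andrea, Krick, Szanto and Valdettaro \cite[Theorem~1.1]{BDKSV17} then handled all orders when each polynomial has a single root:
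\begin{multline}\label{old}
\Sres_d\big((x-\alpha)^m,(x-\beta)^n\big)\\
=(-1)^{\binom d2}(\alpha-\beta)^{(m-d)(n-d)}\sum_{j=0}^d q_j(m,n,d)\,(x-\alpha)^j(x-\beta)^{d-j}.
\end{multline}
Here $q_j(m,n,d)$ is the minor obtained by deleting column $j$ from the matrix $H=\big(\binom{m+n-2d-1}{m-i-j}\big)_{1\le i\le d,\,0\le j\le d}$. These minors are evaluated as products in \cite[Theorem~1.2]{BDKSV17}.

Later work went in two directions. Bostan, Krick, Szanto and Valdettaro \cite{BKSV20} recognized a Jacobi polynomial in \eqref{old} and computed it in linear arithmetic complexity, still with one root for each polynomial. For arbitrary multiplicities, D'Andrea, Krick, Szanto and Valdettaro \cite{DKSV19} and Roy and Szpirglas \cite{RS20} extended Sylvester's sums. Their general formulae are signed sums of quotients, and the summands still contain determinants, in the form of confluent Schur polynomials or generalized Vandermonde determinants.

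\medskip
We show here that the expansion \eqref{old} itself extends to all $f$ and $g$. Set $\mu:=m-d$ and $\nu:=n-d$. Let $\cP=\cP(\mu,\nu,d)$ be the set of arrays $\pi=(\pi_{a,b})_{1\le a\le\mu,\,1\le b\le\nu}$ with entries in $\{0,\dots,d\}$ such that
\[
\pi_{a,b}\le\pi_{a+1,b}\qquad\text{and}\qquad \pi_{a,b}\ge\pi_{a,b+1}.
\]
With the order of the rows reversed, these are the plane partitions in a $\mu\times\nu\times d$ box. For $0\le j\le d$ define
\begin{align}
B_j(x)&:=\prod_{i=1}^{j}(x-\alpha_i)\prod_{k=1}^{d-j}(x-\beta_k),\nonumber\\
Q_j&:=\sum_{\substack{\pi\in\cP\\ \pi_{1,1}=j}}\ \prod_{a=1}^{\mu}\prod_{b=1}^{\nu}\big(\alpha_{a+\pi_{a,b}}-\beta_{b+d-\pi_{a,b}}\big).\label{Qj}
\end{align}
Our main result is the following.

\begin{theorem}\label{main}
Let $\K$ be any field, let $\alpha_1,\dots,\alpha_m,\beta_1,\dots,\beta_n\in\K$ be arbitrary, and let $0\le d<\min\{m,n\}$. Then
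\[
\Sres_d(f,g)=\sum_{j=0}^d Q_j\,B_j(x).
\]
\end{theorem}

For $d=0$ this is Poisson's formula. For $(m,n,d)=(3,2,1)$ it reads
\begin{align*}
\Sres_1(f,g)={}&(\alpha_1-\beta_2)\big((\alpha_2-\beta_2)+(\alpha_3-\beta_1)\big)(x-\beta_1)\\
&+(\alpha_2-\beta_1)(\alpha_3-\beta_1)(x-\alpha_1).
\end{align*}
When all $\alpha_i=\alpha$ and all $\beta_k=\beta$ it gives \eqref{old} term by term, because $(-1)^{\binom d2}q_j(m,n,d)$ counts the arrays with $\pi_{1,1}=j$ (see the remark after Lemma~\ref{minors}).

The formula is as short as possible in the following sense. Suppose that the generic $\PSres_d(f,g)$ is written as a sum of products of differences of roots, each with coefficient $\pm1$. At $\alpha_i=1$, $\beta_k=0$ every summand is $0$ or $\pm1$, while the total is $|\cP|$. So at least $|\cP|$ summands are needed, and Theorem~\ref{main} uses exactly that many.

The theorem also shows that the case \eqref{old} is extremal in size. For complex roots with all $|\alpha_i-\beta_k|\le D$, it gives $|\PSres_d(f,g)|\le|\cP|\,D^{\mu\nu}$. For real roots with all $\alpha_i-\beta_k\ge D>0$, it gives $\PSres_d(f,g)\ge|\cP|\,D^{\mu\nu}$. Both bounds are attained by $f=(x-D)^m$ and $g=x^n$.

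\smallskip
Our second result extends the product formula for $q_j(m,n,d)$. Define $[k]\in\Z[\tau]$ for $k\in\Z$ by $[0]=0$, $[1]=1$ and $[k+1]+[k-1]=\tau[k]$, so that $[k]=k$ at $\tau=2$. Put $[k]!:=[1]\cdots[k]$ and $\qb{k}{j}:=[k]!/([j]!\,[k-j]!)$, and set
\begin{align*}
\kappa_j(\tau)&:=\qb{m-1-j}{d-j}\qb{\nu-1+j}{j}\prod_{a=1}^{\mu-1}\prod_{b=1}^{\nu-1}\frac{[a+b+d]}{[a+b]},\\
M_{\mu,\nu}(\tau)&:=\prod_{a=1}^{\mu}\prod_{b=1}^{\nu}\frac{[a+b+d-1]}{[a+b-1]}.
\end{align*}

\begin{theorem}\label{prod}
Let $0<d<\min\{m,n\}$. Then $\kappa_j$ and $M_{\mu,\nu}$ belong to $\Z[\tau]$. Assume that
\begin{equation}\label{grid}
\alpha_i-\beta_k=\varphi_{i-k}\,\psi_{i+k}\qquad(1\le i\le m,\ 1\le k\le n)
\end{equation}
for sequences $(\varphi_t)_{t\in\Z}$ and $(\psi_s)_{s\in\Z}$ in $\K$, where $\varphi_{t+1}+\varphi_{t-1}=\tau_0\varphi_t$ for some $\tau_0\in\K$ and all $t$. Set $\Psi:=\prod_{a=1}^\mu\prod_{b=1}^\nu\psi_{a+b+d}$. Then, for $0\le j\le d$,
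\[
Q_j=\kappa_j(\tau_0)\,\Psi\,\varphi_{2j-d}\prod_{a=1}^{\mu-1}\varphi_{j+a}\prod_{b=1}^{\nu-1}\varphi_{j-d-b}\prod_{a=1}^{\mu-1}\prod_{b=1}^{\nu-1}\varphi_{a-b},
\]
and
\[
\PSres_d(f,g)=M_{\mu,\nu}(\tau_0)\,\Psi\prod_{a=1}^{\mu}\prod_{b=1}^{\nu}\varphi_{a-b}.
\]
\end{theorem}

Condition \eqref{grid} holds in the following two families.
\begin{itemize}
\item Let $\alpha_i=X(\alpha+ih)$ and $\beta_k=X(\beta+kh)$, with $X(y)=y+\gamma y^2$. Take $\tau_0=2$, $\varphi_t=\alpha-\beta+th$ and $\psi_s=1+\gamma(\alpha+\beta+sh)$.
\item Let $\alpha_i=X(\alpha z^{2i})$ and $\beta_k=X(\beta z^{2k})$, with $X(y)=y+\gamma/y$ and $\alpha\beta z\ne0$. Take $\tau_0=z+z^{-1}$, $\varphi_t=\alpha z^t-\beta z^{-t}$ and $\psi_s=z^s-\gamma z^{-s}/(\alpha\beta)$.
\end{itemize}
For $\gamma=0$ these are arithmetic and geometric progressions. The product formulae of \cite{BDKSV17}, and the Jacobi expansion of \cite{BKSV20}, are the case $\gamma=h=0$ of the first family.

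\smallskip
Our third result extends the complexity bounds of \cite{BKSV20} to any number of distinct roots. We count arithmetic operations and zero tests in $\K$.

\begin{theorem}\label{cost}
Let $f$ and $g$ be given by their distinct roots and multiplicities, and let $\ell$ be the number of distinct roots of $fg$. Assume $\chara(\K)=0$ or $\chara(\K)\ge m+n$. Then all the principal subresultants of $f$ and $g$, together with all the monomial coefficients of any one $\Sres_d(f,g)$, can be computed in
\[
O\big(\ell\min\{m,n\}+\ell^2\log(m+n)\big)
\]
operations.
\end{theorem}

For $\ell=2$ this is the bound of \cite{BKSV20}, where some smaller characteristics are also treated. For each fixed $\ell$ it is linear, whereas the general fast algorithms recalled there cost $O(\mathsf M(n)\log n)$ in degree $n$, with $\mathsf M(n)$ the cost of multiplication. Common roots and vanishing principal subresultants are allowed.

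\smallskip
The proofs run as follows. We replace $H$ by a matrix $N$ of weighted lattice path sums, whose maximal minors are the $Q_j$ up to a common factor. As in \cite{BDKSV17}, we then work with the one-dimensional kernel of this matrix. Under \eqref{grid}, Lagrange interpolation supplies a kernel vector, which leads to Theorem~\ref{prod}. For generic roots, the entries of $N$ are sums of residues, and the coordinates of the subresultant supply a kernel vector, which leads to Theorem~\ref{main}. For Theorem~\ref{cost} we run Euclid's algorithm on a small differential system satisfied by the remainders.

Several ingredients come from elsewhere. Paths with weights $1/(\alpha_i-\beta_k)$ and the total sum $\sum_jQ_j$ were studied by Morales, Pak and Panova \cite{MPP19} through factorial Schur functions; see also Pak and Petrov \cite{PP20}. The leading coefficient in Theorem~\ref{main} can be deduced from the Schur function form of subresultants \cite{LP03} and the tableau formula for factorial Schur functions \cite{Mac92}. What is new in that theorem, to our knowledge, is the expansion of the whole polynomial, governed by the entry $\pi_{1,1}$. The weights $\varphi_{i-k}$ are the $q$-Racah weights of Borodin, Gorin and Rains, and the sums needed for Theorem~\ref{prod} are in substance evaluated in \cite[Section~3 and Appendix]{BGR10}. Our contribution there is their identification with subresultants, and we include a short direct proof. Finally, transporting a differential equation along a continued fraction is an idea of Laguerre \cite{Lag85}.

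\smallskip
Section~\ref{s2} introduces the matrix $N$ and evaluates the sums in Theorem~\ref{prod}. Section~\ref{s3} proves Theorem~\ref{main}, and Section~\ref{s4} proves Theorem~\ref{cost}.

\section{Proof of Theorem~\ref{prod}}\label{s2}

In this section $d\ge1$. We rely on the Lindstr\"om--Gessel--Viennot lemma.

\begin{lemma}[\cite{Lin73,GV85}]\label{lgv}
In a finite acyclic directed graph with weighted vertices, let the weight of a path be the product of the weights of its vertices. Fix $d$ sources and $d$ sinks, and assume that every family of $d$ vertex-disjoint paths from the sources to the sinks joins the $r$-th source to the $r$-th sink for all $r$. Then the determinant of the matrix of source-to-sink path sums is the sum, over these families, of the product of the weights of their paths.
\end{lemma}

Our graph is the board of cells $(i,k)$ with $1\le i\le m$ and $1\le k\le n$. Its edges are the \emph{down} steps $(i,k)\to(i+1,k)$ and the \emph{right} steps $(i,k)\to(i,k+1)$. Let $\omega(i,k)$ be non-zero elements of a field, and give the cell $(i,k)$ the weight $1/\omega(i,k)$. Put
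\begin{align*}
u_j&:=(j+1,\,d+1-j)&&(0\le j\le d),\\
v_r&:=(\mu+r,\,n+1-r)&&(1\le r\le d).
\end{align*}
Let $N_{r,j}$ be the sum of the weights of the paths from $u_j$ to $v_r$. Such a path has $\mu+r-1-j$ down steps and $\nu-r+j$ right steps. Write $N=(N_{r,j})$, a $d\times(d+1)$ matrix, and let $N_j$ be $N$ without column $j$.

Define $Q_j(\omega)$ by \eqref{Qj} with $\omega(i,k)$ in place of $\alpha_i-\beta_k$, and set $Q(\omega):=\sum_jQ_j(\omega)$. If $\mu=0$ or $\nu=0$, only the empty array occurs and we set $Q(\omega):=1$.

\begin{lemma}\label{minors}
Let $\Omega$ be the product of $\omega(i,k)$ over the cells with $d+2\le i+k\le m+n-d+1$. Then $Q_j(\omega)=\Omega\det N_j$ for $0\le j\le d$. In particular, if $Q_0(\omega)\ne0$, then $\ker N$ is spanned by $\big((-1)^jQ_j(\omega)\big)_{0\le j\le d}$.
\end{lemma}

\begin{proof}
Consider paths $\Gamma_r$ from $(r,d+1-r)$ to $v_r$, for $1\le r\le d$. Each has $\mu$ down steps and $\nu$ right steps. Let $h_r(e)$ be the number of down steps among the first $e$ steps of $\Gamma_r$. Then $\Gamma_r$ meets the antidiagonal $i+k=d+1+e$ in row $r+h_r(e)$. Hence the paths are disjoint if and only if $h_1(e)\le\dots\le h_d(e)$ for all $e$.

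Set $\pi^{(r)}_{a,b}:=1$ if the $b$-th right step of $\Gamma_r$ precedes its $a$-th down step, that is, if $h_r(a+b-1)\le a-1$. Set $\pi^{(r)}_{a,b}:=0$ otherwise. This encodes $\Gamma_r$ bijectively by an element of $\cP(\mu,\nu,1)$, and disjointness becomes $\pi^{(1)}\ge\dots\ge\pi^{(d)}$ entrywise. Therefore $\pi:=\sum_r\pi^{(r)}$ defines a bijection from disjoint families to $\cP(\mu,\nu,d)$.

On the antidiagonal $i+k=a+b+d$, the paths with $r\le\pi_{a,b}$ lie in rows at most $a+\pi_{a,b}-1$, and the others lie in rows at least $a+\pi_{a,b}+1$. So the cell
\begin{equation}\label{hole}
(a+\pi_{a,b},\ b+d-\pi_{a,b})
\end{equation}
is not visited. Exactly $\pi_{a,b}$ paths cross its antidiagonal in earlier rows, so this cell determines $(a,b)$. The band $d+1\le i+k\le m+n-d+1$ has $mn-d(d-1)$ cells and the paths visit $d(\mu+\nu+1)$ of them, which leaves $\mu\nu$. Thus the cells \eqref{hole} are exactly the unvisited cells of the band.

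Taking $a=b=1$ shows that the unvisited cell with $i+k=d+2$ is $u_{\pi_{1,1}}$. Now delete the first cell of each path. The families with $\pi_{1,1}=j$ become disjoint families from $\{u_h:h\ne j\}$ to $\{v_1,\dots,v_d\}$. Each of the latter arises exactly once, since its $r$-th source lies in row $r$ or $r+1$. Its weight times $\Omega$ is the product of $\omega$ over the cells \eqref{hole}. Disjoint paths keep their order from one antidiagonal to the next, so Lemma~\ref{lgv} gives the first claim. The second is Cramer's rule.
\end{proof}

For $\omega=1$ we have $N_{r,j}=\binom{m+n-2d-1}{\mu+r-1-j}$, so $N$ is $H$ with its rows reversed. Hence $(-1)^{\binom d2}q_j(m,n,d)=|\{\pi\in\cP:\pi_{1,1}=j\}|$, as stated in the introduction.

The two extreme coefficients reduce to smaller boards.

\begin{lemma}\label{ends}
Let $\omega'(i,k):=\omega(i+1,k)$ on the $(m-1)\times n$ board, and $\omega''(i,k):=\omega(i,k+1)$ on the $m\times(n-1)$ board. With the same $d$ throughout,
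\[
Q_0(\omega)=Q(\omega')\prod_{k=d+1}^n\omega(1,k),\qquad Q_d(\omega)=Q(\omega'')\prod_{i=d+1}^m\omega(i,1).
\]
\end{lemma}

\begin{proof}
If $\pi_{1,1}=0$, the first row of $\pi$ is zero and the other rows form an arbitrary element of $\cP(\mu-1,\nu,d)$. If $\pi_{1,1}=d$, the first column is constantly $d$ and the other columns form an arbitrary element of $\cP(\mu,\nu-1,d)$.
\end{proof}

For the rest of the section we work in $\Q(z,\xi,\eta)$, where $z,\xi,\eta$ are indeterminates, and we take
\[
\tau=z+z^{-1},\qquad \varphi_t=\xi z^t+\eta z^{-t},\qquad \omega(i,k)=\varphi_{i-k}.
\]
Then $[k]=(z^k-z^{-k})/(z-z^{-1})$. Comparing the coefficients of $\xi$ and $\eta$ gives
\begin{equation}\label{three}
[p+s]\,\varphi_{t+p-s}=[p]\,\varphi_{t+p}+[s]\,\varphi_{t-s}\qquad(p,s,t\in\Z).
\end{equation}
Set $Y_e:=[e]\varphi_{e-d}$ for $e\in\Z$. With $(p,s,t)=(e,-h,-d)$, identity \eqref{three} becomes
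\begin{equation}\label{Y}
Y_e-Y_h=[e-h]\,\varphi_{e+h-d}.
\end{equation}

\begin{lemma}\label{ratio}
There is $E\in\Q(z,\xi,\eta)$ such that $Q_j(\omega)=E\,U_j$ for $0\le j\le d$, where
\[
U_j:=\qb{m-1-j}{d-j}\qb{\nu-1+j}{j}\,\varphi_{2j-d}\prod_{a=1}^{\mu-1}\varphi_{j+a}\prod_{b=1}^{\nu-1}\varphi_{j-d-b}.
\]
\end{lemma}

\begin{proof}
Fix a cell with $i-k=t$. Let $W(p,s)$ be the sum of the weights of the paths that start there and have $p$ down steps and $s$ right steps. It is determined by $W(0,0)=1/\varphi_t$ and, for $p+s>0$,
\[
\varphi_{t+p-s}\,W(p,s)=W(p-1,s)+W(p,s-1),
\]
where $W$ vanishes at negative arguments. By \eqref{three}, the solution for $p,s\ge0$ is $W(p,s)=\qb{p+s}{p}\big/\prod_{e=t-s}^{t+p}\varphi_e$. Starting at $u_j$, where $t=2j-d$, we get
\[
N_{r,j}=\frac{[\mu+\nu-1]!}{[\mu+r-1-j]!\,[\nu-r+j]!\,\prod_{e=j-n+r}^{j-d+\mu+r-1}\varphi_e},
\]
to be read as $0$ if a factorial has a negative argument. Define
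\begin{align*}
K_j&:=\frac{[\mu+\nu-1]!}{[m-1-j]!\,[\nu-1+j]!\,\prod_{e=j-n+1}^{j+\mu-1}\varphi_e},\\
P_r(y)&:=\prod_{e=\mu+r}^{m-1}(Y_e-y)\prod_{e=1}^{r-1}(y-Y_{e-\nu}).
\end{align*}
By \eqref{Y},
\[
P_r(Y_j)=\prod_{e=\mu+r}^{m-1}[e-j]\,\varphi_{e+j-d}\ \prod_{e=1}^{r-1}[\nu+j-e]\,\varphi_{j+e-n},
\]
so $N_{r,j}=K_jP_r(Y_j)$, including the cases where this entry vanishes.

The nodes $Y_0,\dots,Y_d$ are distinct and $\deg P_r=d-1$. The coefficient of $y^d$ in Lagrange's interpolation formula therefore gives
\[
\sum_{j=0}^d\frac{P_r(Y_j)}{\prod_{h\ne j}(Y_j-Y_h)}=0\qquad(1\le r\le d).
\]
Thus the vector with coordinates $1/\big(K_j\prod_{h\ne j}(Y_j-Y_h)\big)$ lies in $\ker N$. By \eqref{Y} again,
\[
\prod_{h\ne j}(Y_j-Y_h)=(-1)^{d-j}\,[j]!\,[d-j]!\ \varphi_{2j-d}^{-1}\prod_{e=j-d}^{j}\varphi_e,
\]
so its $j$-th coordinate is $(-1)^{d-j}\,U_j\,[\mu-1]!\,[\nu-1]!/[\mu+\nu-1]!$. Finally $Q_0(\omega)\ne0$, because at $(\xi,\eta)=(1,0)$ it is a non-empty sum of powers of $z$. The claim follows from Lemma~\ref{minors}.
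\end{proof}

\begin{proof}[Proof of Theorem~\ref{prod}]
Keep $d$ fixed, write $Z_{\mu,\nu}:=Q(\omega)$, and set $\Phi_{\mu,\nu}:=\prod_{a=1}^\mu\prod_{b=1}^\nu\varphi_{a-b}$. A superscript $\pm$ denotes the effect of the automorphism $(\xi,\eta)\mapsto(\xi z^{\pm1},\eta z^{\mp1})$, which sends $\varphi_t$ to $\varphi_{t\pm1}$. For $\mu,\nu\ge1$, comparing Lemmas~\ref{ends} and~\ref{ratio} at $j=0$ and at $j=d$ gives
\begin{equation}\label{E}
E=\frac{Z^+_{\mu-1,\nu}}{\qb{m-1}{d}\prod_{a=1}^{\mu-1}\varphi_a}=\frac{Z^-_{\mu,\nu-1}}{\qb{n-1}{d}\prod_{b=1}^{\nu-1}\varphi_{-b}}.
\end{equation}
Put $E_0:=\Phi_{\mu-1,\nu-1}\prod_{a=1}^{\mu-1}\prod_{b=1}^{\nu-1}[a+b+d]/[a+b]$. Separating the factors with $b=1$, respectively $a=1$, in the numerators below shows that
\begin{equation}\label{E0}
E_0=\frac{M_{\mu-1,\nu}\,\Phi^+_{\mu-1,\nu}}{\qb{m-1}{d}\prod_{a=1}^{\mu-1}\varphi_a}=\frac{M_{\mu,\nu-1}\,\Phi^-_{\mu,\nu-1}}{\qb{n-1}{d}\prod_{b=1}^{\nu-1}\varphi_{-b}}.
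\end{equation}
We prove by induction on $\mu$ that $Z_{\mu,\nu}=M_{\mu,\nu}\Phi_{\mu,\nu}$ for all $\nu\ge0$. For $\mu=0$ both sides equal $1$. Assume the claim for $\mu-1$, and let $\nu\ge1$. The first equalities in \eqref{E} and \eqref{E0} give $E=E_0$. The second ones then give $Z_{\mu,\nu-1}=M_{\mu,\nu-1}\Phi_{\mu,\nu-1}$, which completes the induction. We have shown that
\begin{equation}\label{generic}
Q_j(\omega)=E_0\,U_j,\qquad Q(\omega)=M_{\mu,\nu}\,\Phi_{\mu,\nu}.
\end{equation}

Setting $(\xi,\eta)=(1,0)$ in \eqref{generic} shows that $\kappa_j$ and $M_{\mu,\nu}$ lie in $\Z[z,z^{-1}]$. They are invariant under $z\mapsto z^{-1}$, so they lie in $\Z[\tau]$. Hence \eqref{generic} consists of identities in $\Z[\tau,\varphi_0,\varphi_1]$. Since $\tau,\varphi_0,\varphi_1$ are algebraically independent, these identities specialize to any sequence in $\K$ with $\varphi_{t+1}+\varphi_{t-1}=\tau_0\varphi_t$.

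The cell \eqref{hole} has $i+k=a+b+d$ for every $\pi$. So \eqref{grid} gives $Q_j=\Psi\,Q_j(\omega)$, which proves the formula for $Q_j$. The formula for $\PSres_d(f,g)=\sum_jQ_j$ follows from \eqref{generic} and Theorem~\ref{main}, whose proof below uses only Lemmas~\ref{minors} and~\ref{ends} from this section.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s3}

Both sides of the identity are polynomials with integer coefficients in $x$ and the roots. We may therefore take the $\alpha_i$ and $\beta_k$ to be independent indeterminates over $\Q$, and specialize afterwards. By Poisson's formula we may assume $d\ge1$. We use the matrix $N$ for $\omega(i,k)=\alpha_i-\beta_k$, together with Sylvester's single sum.

\begin{lemma}[\cite{Syl53}; see also {\cite[Section~1]{DKSV19}}]\label{sylv}
If $f$ has simple roots and $d<\min\{m,n\}$, then $\Sres_d(f,g)$ equals
\[
S_{f}(x):=\sum_{\substack{I\subset\{1,\dots,m\}\\|I|=d}}\ \prod_{i\in I}(x-\alpha_i)\prod_{i\notin I}\frac{g(\alpha_i)}{\prod_{i'\in I}(\alpha_i-\alpha_{i'})}.
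\]
\end{lemma}

For a rational function $R(x)$, let $\Lambda(R)$ be the sum of its residues at $\alpha_1,\dots,\alpha_m$. By the residue theorem,
\begin{equation}\label{zero}
\Lambda(h/f)=0\quad\text{for every polynomial $h$ with }\deg h\le m-2.
\end{equation}
For $1\le r\le d$, consider the polynomial of degree $d-1$
\[
C_r(x):=\prod_{i=\mu+r+1}^{m}(x-\alpha_i)\prod_{k=n+2-r}^{n}(x-\beta_k).
\]

\begin{proposition}\label{res}
For $1\le r\le d$ and $0\le j\le d$,
\[
\Lambda\Big(\frac{B_jC_r}{fg}\Big)=(-1)^{\mu+r-1-j}\,N_{r,j}.
\]
\end{proposition}

\begin{proof}
If $\mu+r-1-j<0$, then $f$ divides $B_jC_r$ and both sides vanish. If $\nu-r+j<0$, then $g$ divides $B_jC_r$ with a quotient of degree $2d-1-n\le m-2$, and both sides vanish by \eqref{zero}.

In the remaining case write $u_j=(i_0,k_0)$, and for $i\ge i_0-1$ and $k\ge k_0-1$ set
\[
D(i,k):=(-1)^{i-i_0}\,\Lambda\Big(\prod_{i'=i_0}^{i}\frac1{x-\alpha_{i'}}\prod_{k'=k_0}^{k}\frac1{x-\beta_{k'}}\Big).
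\]
Since $\alpha_i-\beta_k=(x-\beta_k)-(x-\alpha_i)$, we have
\[
(\alpha_i-\beta_k)\,D(i,k)=D(i,k-1)+D(i-1,k)\qquad(i\ge i_0,\ k\ge k_0).
\]
Moreover $D(i_0-1,k)=0$, $D(i_0,k_0-1)=1$, and $D(i,k_0-1)=0$ for $i>i_0$ by the residue theorem. By induction on $i+k$, $D(i,k)$ is the sum of the weights of the paths from $u_j$ to $(i,k)$, for $i\ge i_0$ and $k\ge k_0$. At $(i,k)=v_r$ the argument of $\Lambda$ is $B_jC_r/(fg)$, and $i-i_0=\mu+r-1-j$.
\end{proof}

\begin{proposition}\label{prop}
There is a scalar $\lambda$ such that $\Sres_d(f,g)=\lambda\sum_{j=0}^dQ_jB_j$.
\end{proposition}

\begin{proof}
At $\alpha_i=1$, $\beta_k=0$, the $B_j$ become the linearly independent polynomials $(x-1)^jx^{d-j}$, and $Q_0$ becomes a positive integer. Hence $Q_0\ne0$, and we can write $\Sres_d(f,g)=\sum_jy_jB_j$ with scalars $y_j$.

Expanding the defining determinant along its last column gives $\Sres_d(f,g)=\mathcal Ff+\mathcal Gg$ with $\deg\mathcal G<m-d$. Therefore
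\[
\Lambda\Big(\frac{\Sres_d(f,g)\,C_r}{fg}\Big)=\Lambda\Big(\frac{\mathcal FC_r}{g}\Big)+\Lambda\Big(\frac{\mathcal GC_r}{f}\Big)=0\qquad(1\le r\le d),
\]
because the first function on the right has no pole at any $\alpha_i$, and \eqref{zero} applies to the second. By Proposition~\ref{res}, the vector $((-1)^jy_j)_j$ lies in $\ker N$. We conclude by Lemma~\ref{minors}.
\end{proof}

It remains to determine the scalar.

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $d$ and $n>d$. We show by induction on $m\ge d$ that the coefficient of $x^d$ in $S_f$ is $Q(\omega)$, and that $\lambda=1$ when $m>d$. For $m=d$ we have $S_f=f$ and $Q(\omega)=1$.

Let $m>d$ and $f_1:=f/(x-\alpha_1)$. At $x=\alpha_1$, only the sets $I$ with $1\notin I$ contribute to $S_f$. For these, $\prod_{i\in I}(\alpha_1-\alpha_i)$ cancels the denominator attached to $i=1$. Thus $S_f(\alpha_1)$ is $g(\alpha_1)$ times the coefficient of $x^d$ in $S_{f_1}$. By Lemma~\ref{sylv} and the induction hypothesis,
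\[
\Sres_d(f,g)(\alpha_1)=g(\alpha_1)\,Q(\omega').
\]
On the other hand $B_j(\alpha_1)=0$ for $j\ge1$, so Lemma~\ref{ends} gives
\[
\sum_{j=0}^dQ_jB_j(\alpha_1)=Q_0\prod_{k=1}^d(\alpha_1-\beta_k)=g(\alpha_1)\,Q(\omega')\ne0.
\]
Hence $\lambda=1$ in Proposition~\ref{prop}. Since the $B_j$ are monic of degree $d$, the coefficient of $x^d$ in $S_f$ is $\sum_jQ_j=Q(\omega)$. This completes the induction.
\end{proof}

\section{Proof of Theorem~\ref{cost}}\label{s4}

Exchanging $f$ and $g$ multiplies $\Sres_d$ by $(-1)^{(m-d)(n-d)}$, so we assume $m\ge n\ge1$. Let $R_0=f$, $R_1=g$ and $R_{i+1}=R_{i-1}-\theta_iR_i$ be the Euclidean remainder sequence, with $R_L\ne0=R_{L+1}$. For $i\le L$, let $n_i$ be the degree of $R_i$ and $\lambda_i$ its leading coefficient, and set $\delta_i:=n_{i-1}-n_i=\deg\theta_i$. We recall the fundamental theorem of subresultants.

\begin{lemma}[\cite{BT71}]\label{fund}
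For $2\le i\le L$ and $d\in\{n_i,\,n_{i-1}-1\}$,
\[
\Sres_d(f,g)=(-1)^{\sigma}\,\lambda_{i-1}^{n_{i-2}-d}\,\lambda_i^{n_{i-1}-1-d}\prod_{h=1}^{i-2}\lambda_h^{n_{h-1}-n_{h+1}}\cdot R_i,
\]
where $\sigma=\sum_{h=1}^{i-1}(n_{h-1}-d)(n_h-d)$. All other $\Sres_d(f,g)$ with $0\le d<n$ are zero.
\end{lemma}

Since $\lambda_1=1$ and $\sum_{i\ge2}\delta_i\le n$, all the scalars in this lemma are obtained successively from the $n_i$ and $\lambda_i$ in $O(n)$ operations. So it suffices to compute all pairs $(n_i,\lambda_i)$ and one chosen remainder.

Let $w$ be the monic polynomial of degree $\ell$ whose roots are the distinct roots of $fg$. The polynomials $w$, $\hat f:=wf'/f$ and $\hat g:=wg'/g$ can be computed in $O(\ell^2+\ell\log m)$ operations. Define
\begin{equation}\label{gauge}
T_i:=\begin{pmatrix}0&1\\1&-\theta_i\end{pmatrix},\qquad A_1:=\diag(\hat f,\hat g),\qquad A_{i+1}:=(wT_i'+T_iA_i)\,T_i^{-1}.
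\end{equation}
The $A_i$ have polynomial entries because $\det T_i=-1$.

\begin{lemma}\label{ode}
For $2\le i\le L+1$, the vector $y=(R_{i-1},R_i)^{T}$ satisfies $wy'=A_iy$, and the entries of
\[
A_i-x^{\ell-1}\diag(n_{i-1},\,m+n-n_{i-1})
\]
have degree at most $\ell-2$. Moreover $\delta_i<\ell$ for $2\le i\le L$.
\end{lemma}

\begin{proof}
Set $F_0:=f$, $F_1:=0$ and $F_{i+1}:=F_{i-1}-\theta_iF_i$. Then $F_2=f$, and by induction
\[
\deg F_{i-1}<\deg F_i=m+n-n_{i-1}\qquad(2\le i\le L+1).
\]
The matrices $V_i:=\left(\begin{smallmatrix}R_{i-1}&F_{i-1}\\R_i&F_i\end{smallmatrix}\right)$ satisfy $V_{i+1}=T_iV_i$ and $wV_1'=A_1V_1$. Hence $wV_i'=A_iV_i$ and $\det V_i=\pm fg$ for all $i$. This proves the differential equation, and gives
\[
A_i=\frac{w}{R_{i-1}F_i-R_iF_{i-1}}
\begin{pmatrix}R_{i-1}'F_i-F_{i-1}'R_i&F_{i-1}'R_{i-1}-R_{i-1}'F_{i-1}\\ R_i'F_i-F_i'R_i&F_i'R_{i-1}-R_i'F_{i-1}\end{pmatrix}.
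\]
The product $R_{i-1}F_i$ has degree $m+n$, while $R_iF_i$, $R_{i-1}F_{i-1}$ and $R_iF_{i-1}$ have smaller degree. The claim on the entries follows.

For $2\le i\le L$, the integer $\deg F_i-n_i=m+n-n_{i-1}-n_i$ lies between $1$ and $m+n-1$, so it is non-zero in $\K$. The lower left entry of $A_i$ is then a non-zero polynomial of degree exactly $\ell-1-\delta_i$. Hence $\delta_i<\ell$.
\end{proof}

The quotient $\theta_1$ may have large degree, so we obtain $A_2$ without it.

\begin{lemma}\label{start}
The matrix $A_2$ can be computed in $O(\ell n+\ell^2\log(m+n))$ operations.
\end{lemma}

\begin{proof}
By \eqref{gauge}, $A_2=\left(\begin{smallmatrix}\hat g&0\\ C&\hat f\end{smallmatrix}\right)$ for a polynomial $C$. With $\rho:=R_2/g$, the equation $wR_2'=Cg+\hat fR_2$ gives $C=w\rho'+(\hat g-\hat f)\rho$. So $C$ is obtained in $O(\ell^2)$ operations from the coefficients of $x^{-1},\dots,x^{-\ell}$ in the expansion of $\rho$ at infinity.

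Write $f/g=\prod_\gamma(x-\gamma)^{\varepsilon_\gamma}$, over the roots of $w$. The function $\rho$ is the sum of the principal parts of $f/g$ at its finite poles, whose orders add up to at most $n$. At a pole $\beta$ we need the first $-\varepsilon_\beta$ Taylor coefficients $h_e$ of $h:=\prod_{\gamma\ne\beta}(x-\gamma)^{\varepsilon_\gamma}$. Binary powering gives $h_0$ in $O(\ell\log(m+n))$ operations. Let $h_{\gamma,e}$ be the Taylor coefficients of $h/(x-\gamma)$ at $\beta$, with $h_{\gamma,-1}=0$. Then
\[
(\beta-\gamma)\,h_{\gamma,e}=h_e-h_{\gamma,e-1},\qquad (e+1)\,h_{e+1}=\sum_{\gamma\ne\beta}\varepsilon_\gamma\, h_{\gamma,e}.
\]
Each further coefficient thus costs $O(\ell)$ operations, and the integers $e+1<n$ are invertible. Finally, multiplying a series in $1/x$ truncated at order $\ell$ by $1/(x-\beta)$ costs $O(\ell)$ operations. Horner's rule therefore expands all the principal parts at infinity in $O(\ell n)$ operations.
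\end{proof}

\begin{proof}[Proof of Theorem~\ref{cost}]
Let $i\ge2$, and suppose that $A_i$, $n_{i-1}$ and $\lambda_{i-1}$ are known. For $i=2$ this is Lemma~\ref{start}. Write $(R_{i-1},R_i)^T=\sum_ey_ex^e$, so that $y_{n_{i-1}}=(\lambda_{i-1},0)^T$ and $y_e=0$ for $e>n_{i-1}$. By Lemma~\ref{ode}, the coefficient of $x^{e+\ell-1}$ in $wy'=A_iy$ expresses
\begin{equation}\label{rec}
\diag\big(e-n_{i-1},\ e-(m+n-n_{i-1})\big)\,y_e
\end{equation}
in terms of $y_{e+1},\dots,y_{e+\ell}$, at a cost of $O(\ell)$ operations. For $0\le e<n_{i-1}$, both diagonal entries are non-zero integers of absolute value less than $m+n$, hence invertible in $\K$. So the $y_e$ can be computed in decreasing order of $e$, in $O(\ell)$ operations each.

Compute them until a non-zero second coordinate appears. If none does, then $R_i=0$ and we stop; this happens once and costs $O(\ell n)$. Otherwise we have found $n_i$ and $\lambda_i$, and we continue down to $e=\max\{n_i-\delta_i,0\}$, for a total of $O(\ell\delta_i)$ operations. The coefficients now known determine $\theta_i$ by long division, in $O(\delta_i^2)$ operations. Then \eqref{gauge} gives $A_{i+1}$ in $O((\ell+\delta_i)\delta_i)$ operations. Since $\delta_i<\ell$, the whole step costs $O(\ell\delta_i)$.

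As $\sum_{i\ge2}\delta_i\le n$, we obtain all the $n_i$, $\lambda_i$ and $A_i$ from $A_2$ in $O(\ell n)$ operations. For one chosen $i$, running \eqref{rec} down to $e=0$ gives all coefficients of $R_i$ in $O(\ell n)$ more. Lemmas~\ref{fund} and~\ref{start} complete the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGR10} A.~Borodin, V.~Gorin, E.~M.~Rains, $q$-Distributions on boxed plane partitions, Selecta Math. 16 (2010), 731--789.

\bibitem{BDKSV17} A.~Bostan, C.~D'Andrea, T.~Krick, A.~Szanto, M.~Valdettaro, Subresultants in multiple roots: an extremal case, Linear Algebra Appl. 529 (2017), 185--198.

\bibitem{BKSV20} A.~Bostan, T.~Krick, A.~Szanto, M.~Valdettaro, Subresultants of $(x-\alpha)^m$ and $(x-\beta)^n$, Jacobi polynomials and complexity, J. Symbolic Comput. 101 (2020), 330--351.

\bibitem{BT71} W.~S.~Brown, J.~F.~Traub, On Euclid's algorithm and the theory of subresultants, J. ACM 18 (1971), 505--514.

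\bibitem{DKS13} C.~D'Andrea, T.~Krick, A.~Szanto, Subresultants in multiple roots, Linear Algebra Appl. 438 (2013), 1969--1989.

\bibitem{DKSV19} C.~D'Andrea, T.~Krick, A.~Szanto, M.~Valdettaro, Closed formula for univariate subresultants in multiple roots, Linear Algebra Appl. 565 (2019), 123--155.

\bibitem{GV85} I.~Gessel, G.~Viennot, Binomial determinants, paths, and hook length formulae, Adv. Math. 58 (1985), 300--321.

\bibitem{Lag85} E.~Laguerre, Sur la r\'eduction en fractions continues d'une fraction qui satisfait \`a une \'equation diff\'erentielle lin\'eaire du premier ordre dont les coefficients sont rationnels, J. Math. Pures Appl. (4) 1 (1885), 135--165.

\bibitem{LP03} A.~Lascoux, P.~Pragacz, Double Sylvester sums for subresultants and multi-Schur functions, J. Symbolic Comput. 35 (2003), 689--710.

\bibitem{Lin73} B.~Lindstr\"om, On the vector representations of induced matroids, Bull. London Math. Soc. 5 (1973), 85--90.

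\bibitem{Mac92} I.~G.~Macdonald, Schur functions: theme and variations, S\'em. Lothar. Combin. 28 (1992), 5--39.

\bibitem{MPP19} A.~H.~Morales, I.~Pak, G.~Panova, Hook formulas for skew shapes III. Multivariate and product formulas, Algebraic Combin. 2 (2019), 815--861.

\bibitem{PP20} I.~Pak, F.~Petrov, Hidden symmetries of weighted lozenge tilings, arXiv:2003.14236 (2020).

\bibitem{RS20} M.-F.~Roy, A.~Szpirglas, Sylvester double sums, subresultants and symmetric multivariate Hermite interpolation, J. Symbolic Comput. 96 (2020), 85--107.

\bibitem{Syl53} J.~J.~Sylvester, On a theory of the syzygetic relations of two rational integral functions, Philos. Trans. Roy. Soc. London 143 (1853), 407--548.

\end{thebibliography}

\end{document}
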